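# Optimal equidistribution in number fields of bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of $n+1$ integers of a number field $k$ is called $n$-optimal if it is spread as evenly as possible modulo every power of every prime ideal. Frączyk and Szumowicz proved that for each $k\neq\mathbb Q$ such sets cease to exist beyond an unspecified bound depending on $k$. We classify the $n$-optimal sets for all $n$ exceeding a constant that depends only on the degree of $k$. They exist if and only if every prime $p\le n$ splits completely in $k$, and they are then exactly the arithmetic progressions whose difference is a unit. Along the way we determine, by an elementary argument that is uniform in the field, the size of the smallest box containing an $n$-optimal set.

## 1. Introduction

### 1.1. Optimal equidistribution in number fields

Let $k$ be a number field of degree $N$, with ring of integers $\mathcal O_k$ and discriminant $\Delta_k$.

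**Definition 1.1.** A set $S\subset\mathcal O_k$ is **$n$-optimal** if $|S|=n+1$ and, for every power $\mathfrak q$ of a non-zero prime ideal, the numbers of elements of $S$ in any two residue classes modulo $\mathfrak q$ differ by at most one.

In $\mathbb Z$ the set $\{0,\dots,n\}$ is $n$-optimal. Volkov and Petrov [VP] showed that $\mathbb Z[i]$ has no $n$-optimal sets for large $n$, and Byszewski, Frączyk and Szumowicz [BFS] treated all imaginary quadratic fields. The main theorem of Frączyk and Szumowicz [FS] gives the same conclusion for every fixed $k\ne\mathbb Q$; see also the survey [Sz]. Their proof does not say where the $n$-optimal sets stop, or how this depends on $k$.

We answer both questions, up to a constant depending only on the degree. Let $p(k)$ be the least rational prime that does not split completely in $k$, with $p(\mathbb Q)=\infty$.

**Theorem 1.** *For every $N$ there is a number $n_0(N)$ with the following property. Let $k$ be any number field of degree $N$ and let $n\geq n_0(N)$. A set $S\subset \mathcal O_k$ is $n$-optimal if and only if $n<p(k)$ and*
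$$S=\{a,\ a+u,\ \dots,\ a+nu\}\qquad\text{for some } a\in\mathcal O_k,\ u\in\mathcal O_k^\times .$$

For $N\geq2$, Zaman [Za, Corollary 1.2 and Table 1] proved that $p(k)\ll|\Delta_k|^{5/(12(N-1))}$. The progressions above are $n$-optimal for all $n<p(k)$ (Lemma 2.1), so we obtain:

**Corollary 1.2.** *For $k\neq\mathbb Q$ let $n(k)$ be the largest $n$ for which $\mathcal O_k$ contains an $n$-optimal set. Then*
$$p(k)-1\le n(k)\le\max\{p(k),\,n_0(N)\}-1 .$$
*In particular $n(k)=p(k)-1$ whenever $p(k)\ge n_0(N)$, and always $n(k)\ll_N|\Delta_k|^{5/(12(N-1))}$.*

For example, one bound serves for all fields of degree $N$ in which $2$ does not split completely.

The dependence on $N$ cannot be removed. For an odd prime $p$, the numbers $(1-\zeta_p^j)/(1-\zeta_p)$, $0\le j<p$, have unit differences (cf. [Le]). They form a $(p-1)$-optimal set which is not a progression, so $n_0(p-1)\geq p$. Our proof uses compactness, and we do not obtain an explicit value of $n_0(N)$.

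Uniform zero-free half-planes for Dedekind zeta functions have recently been announced; see [Li] and the account in [FSW]. They would improve the bound for $p(k)$, and hence for $n(k)$, to a power of $\log|\Delta_k|$. Nothing in this paper depends on them.

### 1.2. $\mathfrak p$-orderings and test sets

A **Newton sequence of length $n$** is a sequence $a_0,\dots,a_n$ such that $\{a_0,\dots,a_j\}$ is $j$-optimal for all $j\le n$. These are the finite versions of Bhargava's simultaneous $\mathfrak p$-orderings [Bh]. Adam and Cahen [AC] showed that in $\mathbb Q(\sqrt d)$ their maximal length is $1$ unless $d\equiv1\pmod 8$ or $d\in\{-3,-1,2,3,5\}$, and that it is unbounded as $d$ varies. Cahen and Chabert [CC] ruled out $2$-optimal sets with the same exceptions.

A set $E\subset\mathcal O_k$ is **$n$-universal** if every polynomial over $k$ of degree at most $n$ that is integral on $E$ is integral on $\mathcal O_k$. By [BFS], the least size of such a set is $n+1$ if an $n$-optimal set exists, and $n+2$ otherwise.

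**Corollary 1.3.** *Let $[k:\mathbb Q]=N$ and $n\ge n_0(N)$. Then $\mathcal O_k$ has a Newton sequence of length $n$ if and only if $n<p(k)$. The least size of an $n$-universal set is $n+1$ if $n<p(k)$, and $n+2$ if $n\geq p(k)$.*

### 1.3. The size of an $n$-optimal set

Let $\sigma_1,\dots,\sigma_N$ be the embeddings of $k$ into $\mathbb C$. For $\mathfrak q=\mathfrak p^l$ put $\Lambda(\mathfrak q)=\log \mathrm N\mathfrak p$, and let
$$L(x)=\sum_{\mathrm N\mathfrak q\le x}\frac{\Lambda(\mathfrak q)}{\mathrm N\mathfrak q}.$$

**Theorem 2.** *If $n$ is large enough in terms of $N$, then every $n$-optimal set $S$ satisfies*
$$\sum_{i=1}^N\log\operatorname{diam}\sigma_i(S)=L(n+1)+O_N(1).$$

For fixed $k$ we have $L(x)=\log x+O_k(1)$. So this is a uniform version of [FS, Theorem 3.1], which was proved using linear forms in logarithms.

### 1.4. Outline of the proof

We take from [FS] the plan of enclosing the sets in boxes, rescaling, and studying a limit shape through its logarithmic potential. Here the field varies along the sequence, which causes two difficulties. The box may meet $\mathcal O_k$ only in a few cosets of a subgroup of smaller rank $r$, so the symmetrization of [FS] is unavailable. Also, the discriminant may be a power of $n$ or larger, beyond the range of the classical prime ideal theorem.

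We therefore pass to the limit with the primes as well. We obtain a set $U$ in finitely many copies of $\mathbb R^r$, and a measure $\mathcal M$ on projections to tori. Each projection covers its torus by $U$ with only two consecutive multiplicities.

The potential of $U$ bounds how often a thin layer around $\partial U$ overlaps itself in these tori. If $r\geq2$, a Jacobian identity forces many overlaps. Comparing the two estimates shows that $U$ has finite perimeter, and then that its boundary consists of flat faces except in one normal direction. A separate argument shows that opposite faces have equal total area. For such a shape the overlaps are too rare, which is a contradiction.

Hence $r=1$. We then show that $U$ is an interval and that the original sets are progressions.

### 1.5. Notation

We put $m=n+1$ and $\|x\|=\prod_i|\sigma_i(x)|$. The letter $\mathfrak q$ denotes a power of a non-zero prime ideal. We write $|A|$ for cardinality or Lebesgue measure, $\{t\}$ for the fractional part, $x_+=\max(x,0)$, and $\|\lambda\|_1$ for the total variation of a measure $\lambda$.

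In Section 2 the constants $c,C>0$ and all implied constants depend only on $N$. From Section 3 on they may also depend on the chosen sequence of sets, but not on the member of the sequence.

### 1.6. Structure of the paper

Theorem 2 is proved in Section 2. Section 3 constructs the limit shape, and Section 4 gives the lower bound for overlaps. Section 5 excludes $r\geq 2$. Section 6 treats $r=1$ and proves Theorem 1. The Appendix states the facts from analysis that we use.

## 2. Geometry of $n$-optimal sets

### 2.1. Generalities

**Lemma 2.1.** *For $n\geq1$ and $u\neq0$, the set $\{a,a+u,\dots,a+nu\}\subset\mathcal O_k$ is $n$-optimal if and only if $u$ is a unit and $n<p(k)$.*

*Proof.* If a prime divides $u$, the set lies in one residue class modulo that prime and is not optimal. So we may assume that the set is $\{0,\dots,n\}$.

Its elements are distinct modulo primes above any $p>n$. If $p$ splits completely, then $\mathcal O_k/\mathfrak p^l=\mathbb Z/p^l$ for $\mathfrak p\mid p$, and the condition holds. If $p\le n$ does not split completely, some $\mathfrak q\ni p$ has norm at least $p^2$. The class of $0$ modulo $\mathfrak q$ then contains $0$ and $p$, while some class is empty. ∎

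We have $\sum_{\mathrm N\mathfrak q=p^j}\Lambda(\mathfrak q)\le N\log p$. The estimates of Chebyshev and Mertens therefore give
$$\sum_{\mathrm N\mathfrak q\le x}\Lambda(\mathfrak q)\ll x,\qquad 0\le L(y)-L(x)\le N\log(y/x)+C\quad(1\le x\le y).\tag{2.1}$$

For finitely supported $f:\mathcal O_k\to\mathbb R$, let $B_{\mathfrak q}(f)$ be the sum of $f(x)f(y)$ over the pairs $x\ne y$ with $x\equiv y \pmod{\mathfrak q}$. The next lemma is a weighted form of Gallagher's larger sieve [Ga].

**Lemma 2.2.** *For $Q\geq1$,*
$$\sum_{x\ne y}f(x)f(y)\log\|x-y\|\ \ge\ L(Q)\Big(\sum f\Big)^2-CQ\sum f^2+\sum_{\mathrm N\mathfrak q>Q}\Lambda(\mathfrak q)B_{\mathfrak q}(f).\tag{2.2}$$
*Consequently every finite $A\subset\mathcal O_k$ with $|A|\geq2$ satisfies*
$$\sum_i\log\operatorname{diam}\sigma_i(A)\ge L(|A|)-C.\tag{2.3}$$

*Proof.* The left side of (2.2) equals $\sum_{\mathfrak q}\Lambda(\mathfrak q)B_{\mathfrak q}(f)$. By Cauchy–Schwarz, $B_{\mathfrak q}(f)\geq(\sum f)^2/\mathrm N\mathfrak q-\sum f^2$. Use this for $\mathrm N\mathfrak q\le Q$, together with (2.1). For (2.3), whose left side is non-negative, take $f=1_A$ and $Q=|A|$. ∎

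Let $S$ be $n$-optimal. For $x\in\mathcal O_k$ put $c_{\mathfrak q}(x)=|S\cap(x+\mathfrak q)|$. This is $\lfloor m/\mathrm N\mathfrak q\rfloor$ or $\lceil m/\mathrm N\mathfrak q\rceil$. Hence
$$\Pi(x):=\sum_{y\in S\setminus\{x\}}\log\|x-y\|=\sum_{\mathfrak q}\Lambda(\mathfrak q)\big(c_{\mathfrak q}(x)-1_S(x)\big),\qquad \Pi(x)\le mL(m)\ \text{ for }x\in S.\tag{2.4}$$

### 2.2. Proof of Theorem 2

Put
$$D_i=\operatorname{diam}\sigma_i(S),\qquad H=\sum_i\log D_i\geq 0,\qquad Y=(H-L(m))_+,\qquad \xi=1+Y/m .$$
By (2.3) it suffices to prove $Y\ll1$. Note that $m+H\ll\xi m$. Since $\|x-y\|\geq1$, distinct $x,y\in S$ satisfy $|\sigma_i(x-y)|\geq D_ie^{-H}$.

Let $R_i\le D_i$ be the least radius of a closed disc containing at least $(1-\frac1{2N})m$ points of $\sigma_i(S)$, and let $z_i$ be the centre of such a disc. At least $m/2$ points of $S$ are mapped into all $N$ discs. So (2.3) gives $\sum_i\log R_i\ge L(m)-C$.

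**Step 1.** *If $A\subset S$, $|A|\geq2$, and $\sigma_i(A)$ lies in a disc of radius $s$, then*
$$|A|\ll m\,(e^Ys/D_i)^{1/N},\tag{2.5}$$
$$|A|\log(R_i/s)\le C\xi m.\tag{2.6}$$

By (2.3) and (2.1), $H+\log(2s/D_i)\geq L(m)-N\log(m/|A|)-C$. This is (2.5).

For (2.6) we may assume $s\le R_i/4$. Let $z$ be the centre of the disc, let $d_y=|\sigma_i(y)-z|$, and let $A'=\{y\in S:d_y>R_i/2\}$. By minimality of $R_i$ we have $|A'|>m/2N$. Put
$$f=\frac{1_A}{|A|}-\frac{1_{A'}}{|A'|},\qquad J_j=\sum_{x\ne y}f(x)f(y)\log\frac{|\sigma_j(x-y)|}{D_j}.$$
Then $\sum f=0$ and $\sum f^2\ll1/|A|$. Since $B_{\mathfrak q}(f)=0$ for $\mathrm N\mathfrak q>m$, (2.2) gives
$$\sum_jJ_j\geq-Cm\sum f^2 .$$

Spread each mass $f(x)$ uniformly over the circle of radius $e^{-H}/2$ around $\sigma_j(x)/D_j$. These circles bound disjoint open discs, so the mutual energies are unchanged. By (A1), $J_j\le(H+\log2)\sum f^2$. Using this for $j\ne i$ we get
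$$-J_i\le C\xi m/|A| .$$

On the other hand, $|\sigma_i(x-y)|$ is

- at most $2s$ on $A\times A$,
- at least $d_y/2$ on $A\times A'$,
- at most $d_x+d_y\le4d_xd_y/R_i$ on $A'\times A'$.

Insert these bounds into $J_i$ and add the diagonal terms. This costs at most $H\sum f^2$, because the bounds on the diagonal are at least $2s\ge D_ie^{-H}$. The terms $\log d_y$ cancel, leaving
$$J_i\le\log(32s/R_i)+H\sum f^2 .$$
The last two displays prove (2.6).

**Step 2.** Fix $x\in S$ and $i$. Let $m\beta(u)$ be the number of $y\in S\setminus\{x\}$ with $|\sigma_i(x-y)|\le R_ie^{-u}$. By Step 1, $\beta(u)\ll\min(1,\ \xi/u,\ e^{(Y-u)/N})$ for $u>0$. Also $\beta(u)=0$ for $u>H$. Hence
$$\frac1m\sum_{y\ne x}\Big(\log\frac{R_i}{|\sigma_i(x-y)|}\Big)_+=\int_0^\infty\beta(u)\,du\ll\Theta:=\xi\log\big(2+\min(Y,m)\big).$$
Together with (2.4), this gives for every $x\in S$
$$\frac{m-1}{m}\Big(\sum_i\log R_i-L(m)\Big)+\sum_i\frac1m\sum_{y\ne x}\Big(\log\frac{|\sigma_i(x-y)|}{R_i}\Big)_+\le C\Theta .$$
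The first term is at least $-C$, so both terms are $O(\Theta)$.

Given $i$, choose $x$ with $|\sigma_i(x)-z_i|\geq D_i/2$. At least $m/2$ points $y$ satisfy $|\sigma_i(x-y)|\geq D_i/2-R_i$, so $\log(D_i/R_i)\ll\Theta$. Altogether
$$Y\ll\Theta\le\log(2+Y)+Y\,\frac{\log(2+m)}m .$$
For large $m$ this forces $Y\ll1$. ∎

## 3. Limit shapes

Fix $N$ and a sequence of pairs $(k,S)$, where $[k:\mathbb Q]=N$, the set $S$ is $(m-1)$-optimal, $0\in S$, and $m\to\infty$. We pass to subsequences freely.

### 3.1. Rescaling

Embed $\mathcal O_k$ in $\mathbb C^N$ by $\iota(x)=(\sigma_i(x)/D_i)_i$. The $m$ points of $\iota(S)$ lie in the unit polydisc, so the first successive minimum of $\iota(\mathcal O_k)$ tends to $0$. We may assume that the first $r\geq1$ minima tend to $0$ and the others are bounded below.

Let $W$ be the real span of vectors attaining the first $r$ minima, and let $\Gamma=\iota^{-1}(W)$. The covering radius of $\iota(\Gamma)$ in $W$ tends to $0$. Hence the distinct translates of $W$ by $\iota(\mathcal O_k)$ are uniformly separated. We may therefore assume that $S$ meets exactly $J$ cosets $x_1+\Gamma,\dots,x_J+\Gamma$, where $J$ is fixed and $x_j\in S$.

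Counting points in a ball shows that $\iota(\Gamma)$ has covolume $O(1/m)$. By (2.3) and Theorem 2, a ball of small fixed radius contains fewer than $m$ points of $\iota(\Gamma)$. So the covolume is $\asymp1/m$.

Identify $W$ with $\mathbb R^r$ by a similarity under which $\Gamma$ has covolume exactly $1/m$. Put
$$G=\mathbb R^r\times\{1,\dots,J\}.$$
We call the components of $G$ **sheets**. Translations, derivatives and convolutions act sheet by sheet. We identify $x_j+\gamma$ with $(\gamma,j)$, so that $S\subset G_m:=\Gamma\times\{1,\dots,J\}$.

The map $\iota$ extends to $\ell^{(m)}:G\to\mathbb C^N$, which is affine on each sheet with a common linear part. We may assume that $\ell^{(m)}\to\ell=(\ell_1,\dots,\ell_N)$. By the separation and covolume estimates, **$\ell$ is injective**.

Let $U_m\subset G$ be the union of the Voronoi cells of $\Gamma$ centred at the points of $S$. These sets have measure $1$ and are uniformly bounded. We may assume that $1_{U_m}$ converges weakly-* to a function $\varrho$ with $0\le\varrho\le1$.

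### 3.2. The potential

Define
$$P(x)=\sum_i\int_G\log|\ell_i(x)-\ell_i(y)|\,\varrho(y)\,dy .$$

**Lemma 3.1.** *Each $\ell_i$ has non-zero linear part, and*
$$|P(x+h)-P(x)|\ll|h|\log(1/|h|)\qquad(|h|\le1/2).\tag{3.1}$$
*There is $\alpha\in\mathbb R$ such that, uniformly for $x\in G_m$ in a bounded set,*
$$\frac1m\sum_{\mathfrak q}\Lambda(\mathfrak q)\Big(c_{\mathfrak q}(x)-\Big\lfloor\frac m{\mathrm N\mathfrak q}\Big\rfloor-1_S(x)\Big)=P(x)-\alpha+o(1).\tag{3.2}$$
*All terms on the left are $\le0$ if $x\in S$, and all are $\geq0$ if $x\notin S$.*

*Proof.* By (2.5), a disc of radius $s$ contains at most $1+Cms^{1/N}$ points of $\ell_i^{(m)}(S)$. So these points cannot be covered by $J$ discs of radius $o(1)$, and the linear part of $\ell_i$ is non-zero. Integrating first along lines on which $\ell_i$ is non-constant, (3.1) reduces to the elementary bound
$$\int_{-C}^C\big|\log|u-z-w|-\log|u-z|\big|\,du\ll|w|\log(1/|w|)\qquad(z,w\in\mathbb C,\ |w|\le 1/2).$$

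Next,
$$\frac{\Pi(x)}m-H=\frac1m\sum_i\sum_{y\in S\setminus\{x\}}\log|\ell^{(m)}_i(x)-\ell^{(m)}_i(y)|+o(1).$$
If we replace $\log|z|$ by $\log\max(|z|,\eta)$, the right side converges uniformly to the corresponding truncation of $P$. All the distances involved are $\gg e^{-H}\gg m^{-N}$. So the truncation changes the sum by
$$\ll\int_{cm^{-N}}^\eta\Big(s^{1/N}+\frac1m\Big)\frac{ds}s\ll\eta^{1/N}+o(1).$$
Letting $\eta\to0$ gives $\Pi(x)/m-H=P(x)+o(1)$.

By Theorem 2, the numbers $\frac1m\sum\Lambda(\mathfrak q)\lfloor m/\mathrm N\mathfrak q\rfloor-H$ are bounded. We may assume that they converge to some $\alpha$. Now (3.2) follows from (2.4). The signs are clear, since $c_{\mathfrak q}(x)-\lfloor m/\mathrm N\mathfrak q\rfloor\in\{0,1\}$. ∎

### 3.3. Projections

A **projection** is a map
$$\pi:G\to\mathbb T=\mathbb R^r/\Gamma_\pi,\qquad \pi(y,j)=y+z_j,$$
where $z_j\in\mathbb T$ and $\Gamma_\pi$ is a lattice of covolume $1/t$, with $t=t(\pi)\geq1$. Thus $|\mathbb T|=1/t$. We topologize projections by convergence of $\Gamma_\pi$ and the $z_j$. Put
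$$\pi_*f(x)=\sum_{\pi(y)=x}f(y),\qquad B_\pi(f,g)=\int_{\mathbb T}\pi_*f\,\pi_*g-\int_Gfg .$$
The form $B_\pi$ counts pairs of distinct points with the same image, so it is non-negative on non-negative functions. The **overlap** $\operatorname{ov}_\pi(X)$ of $X\subset G$ is the measure of the set of points of $X$ that have the same image as another point of $X$.

A bounded set $V\subset G$ of measure $1$ is **balanced** for $\pi$ if $\pi_*1_V=\lfloor t\rfloor+1_R$ almost everywhere, for some $R\subset\mathbb T$. In that case $|R|=\{t\}/t$. Writing $\Delta_hf(y)=f(y+h)-f(y)$, we put
$$w_\pi=|1_R\circ\pi-1_V|,\qquad X_h=\{\Delta_h1_V\ne0\},\qquad \varepsilon_\pi(h)=-B_\pi(\Delta_h1_V,\Delta_h1_V).$$

**Lemma 3.2.** *If $V$ is balanced for $\pi$, then*
$$\varepsilon_\pi(h)=\int_{X_h}\big(w_\pi(y)+w_\pi(y+h)\big)\,dy,$$
$$\varepsilon_\pi(h)\geq\tfrac12\operatorname{ov}_\pi(X_h),\qquad \varepsilon_\pi(h)\geq|X_h|-\frac{2\min(\{t\},1-\{t\})}t .$$

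*Proof.* We have $\pi_*\Delta_h1_V=\Delta_h1_R$, so $\varepsilon_\pi(h)=\int_G\Delta_h1_V\cdot\Delta_h(1_V-1_R\circ\pi)$. The function $1_V-1_R\circ\pi$ equals $w_\pi$ on $V$ and $-w_\pi$ off $V$. This gives the identity. Both inequalities follow from
$$\varepsilon_\pi(h)=\int_{\mathbb T}\big(\pi_*1_{X_h}-|\Delta_h1_R|\big),\qquad |\Delta_h1_R|\le\min(1,\pi_*1_{X_h}).\qquad∎$$

### 3.4. Passage to the limit

**Proposition 3.3.** *We have $1_{U_m}\to1_U$ in $L^1$ for a bounded Borel set $U$ of measure $1$. There is a measure $\mathcal M$ on the space of projections with the following properties, in which $w_\pi$ and $X_h$ refer to $V=U$.*

1. *The distribution of $t$ under $\mathcal M$ is at most $N\,dt/t$, and $\mathcal M\{t\le x\}\geq\frac Nr\log x-C$.*
2. *For $x\geq2$ and bounded $f\geq0$ supported in a fixed bounded set,*
$$\int_{t\le x}B_\pi(f,f)\,\frac{d\mathcal M}t\ll\|f\|_1^2\log x+\frac{\|f\|_2^2}x .$$
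3. *$|X_h|\ll|h|\log(1/|h|)$ for $|h|\le1/2$.*
4. *$U$ is balanced for $\mathcal M$-almost every $\pi$.*
5. *Almost everywhere, $P\le\alpha$ on $U$, $P\geq\alpha$ off $U$, and $\int w_\pi(y)\,d\mathcal M/t\le|P(y)-\alpha|$.*

*Proof.* Let $\mathfrak p$ have prime norm $p\le m$ and suppose $\Gamma\not\subset\mathfrak p$. Then $\Gamma$ maps onto $\mathcal O_k/\mathfrak p$. Choose $z_j\in\Gamma$ congruent to $x_j$. The lattice $\Gamma\cap\mathfrak p$ and the $z_j$ define a projection $\pi_{\mathfrak p}$ with $t=m/p$. Two points of $G_m$ have the same image exactly when they are congruent modulo $\mathfrak p$, so $U_m$ is balanced for $\pi_{\mathfrak p}$. Put
$$\mathcal M_m=\sum_{\mathfrak p}\frac{\log p}p\,\delta_{\pi_{\mathfrak p}} .$$
The measure $d\mathcal M_m/t$ gives $\mathfrak p$ the weight $(\log p)/m$.

**Step 1: properties 1 and 2.** Fix $x$. The prime powers with norm in $[m/x,m]$ that we have omitted contribute $o(1)$ to $L(m)$. This is clear for those whose norm is not prime. The others divide a single non-zero element of $\Gamma$, which we may choose of norm $O(m^N)$. Hence
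$$\mathcal M_m\{t\le x\}=L(m)-L(m/x)+o(1).$$
A ball of radius $Cx^{-1/r}$ contains at least $m/x$ points of $\Gamma$, so (2.3) gives $L(m/x)\le H-\frac Nr\log x+C$. With Theorem 2, this gives the lower bound in property 1 for $\mathcal M_m$. The upper bound holds asymptotically by the prime number theorem.

Let $f\geq0$ be continuous. Apply (2.2) with $Q=m/2x$ to $f(\cdot+z)|_{G_m}$, divide by $m^2$, and average over $z$ in a cell of $\Gamma$. The logarithms on the left of (2.2) are at most $H+C$, and $H+C-L(Q)\ll\log x$. This gives property 2 for $\mathcal M_m$, up to $o(1)$.

Take $f$ with $0\le f\le 1$, equal to $1$ on a ball of radius $2s$ and supported in the concentric ball of radius $3s$. If $\Gamma_\pi$ has first minimum $\lambda_1<s$, then $B_\pi(f,f)\gg s^r$. Using the estimate just proved with $s^{-r}$ in place of $x$, we get
$$\limsup_m\mathcal M_m\{t\le x,\ \lambda_1<s\}\ll xs^r\log(1/s)\qquad(2\le x\le s^{-r}).\tag{3.3}$$

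By Mahler's compactness criterion, the measures $\mathcal M_m$ are tight on each set $\{t\le x\}$. Let $\mathcal M$ be a subsequential limit. Properties 1 and 2 follow, the latter extending to bounded $f$ by $L^2$-approximation and Fatou's lemma. Property 1 implies
$$\mathcal M\{x\le t\le x^{2r}\}\geq N\log x-C.\tag{3.4}$$

**Step 2: convergence and property 3.** Let $\delta$ be small. By (3.4) there is $x\in[\delta^{-1},\delta^{-2r}]$ with $\mathcal M\{x\le t\le2x\}\gg1$.

Apply Lemma 3.2 to $V=U_m$. By (3.1) and (3.2), uniformly for $|h|\le 1/2$,
$$\int\varepsilon_\pi(h)\,\frac{d\mathcal M_m}t\ll|X_h|\big(|h|\log(1/|h|)+o(1)\big).$$
If $|X_h|\geq2/x$, then $\varepsilon_\pi(h)\geq|X_h|/2$ for $t\geq x$, so the left side is $\gg|X_h|/x$. Hence, for large $m$, we have $|X_h|<2/x$ whenever $|h|\le c/(x\log x)$.

Any vector of length at most $\delta$ is a sum of $O(\delta x\log x)$ such vectors. Therefore
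$$\limsup_m\ \sup_{|h|\le\delta}\|\Delta_h1_{U_m}\|_1\ll\delta\log(1/\delta).$$
The Kolmogorov–Riesz theorem gives convergence in $L^1$. So $\varrho=1_U$ for some set $U$, and property 3 holds.

**Step 3: properties 4 and 5.** These hold for $U_m$ and $\mathcal M_m$, the second up to $o(1)$ by (3.2). The map $\pi\mapsto(\pi_*1_U)\circ\pi\in L^1_{\rm loc}(G)$ is continuous. It is the limit of the corresponding maps for $U_m$, uniformly on compact sets of projections. Moreover $\lfloor t\rfloor$ is continuous $\mathcal M$-almost everywhere. So both properties pass to the limit, after integrating in $y$ over arbitrary bounded measurable sets. ∎

We call $U$ a **limit shape** of dimension $r$. From now on $w_\pi$, $X_h$ and $\varepsilon_\pi$ refer to $U$. Define
$$\mathcal E(h)=-\sum_i\iint\log|\ell_i(x)-\ell_i(y)|\,\Delta_h1_U(x)\,\Delta_h1_U(y)\,dx\,dy=-\int\Delta_h1_U\cdot\Delta_hP .$$
Lemma 3.2, property 5 and (3.1) give
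$$\int\varepsilon_\pi(h)\,\frac{d\mathcal M}t\le\mathcal E(h)\ll|X_h|\,|h|\log(1/|h|).\tag{3.5}$$
By (A1), $\mathcal E(h)^{1/2}$ is a translation-invariant seminorm of $\Delta_h1_U$. It is therefore even and subadditive in $h$.

Finally, apply (3.3) with $x=2^j$ and $s=x^{-1/r-1/r^2}$, and sum over $j$. Outside a set of finite $\mathcal M$-measure we get $\lambda_1\gg t^{-1/r-1/r^2}$. By Minkowski's second theorem, the covering radius $\rho_\pi$ of $\Gamma_\pi$ then satisfies
$$\rho_\pi\ll t^{-1}\lambda_1^{1-r}\ll t^{-1/r^2}.$$
We call $\pi$ **regular** if it satisfies this bound and $U$ is balanced for $\pi$. For continuous compactly supported $\varphi$, convergence of Riemann sums gives
$$\pi_*\varphi=t\Big(\int\varphi+o(1)\Big)\tag{3.6}$$
uniformly on $\mathbb T$, as $t\to\infty$ through regular projections.

## 4. Crossings of the boundary

In Sections 4 and 5 we assume $r\geq2$. Our aim here is to show that the image of $\partial U$ in the torus must meet itself often.

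Let $|h_1|,|h_2|\le\delta$ and put $\nabla_jf(y)=f(y+h_j)-f(y-h_j)$. Let $\phi_1,\phi_2:G\to[-1,1]$ be smooth functions that vanish outside an open set $\Omega$ and whose first and second derivatives are bounded by $A$. Put
$$a_{ij}=\int_G\phi_i\,\nabla_j1_U,\qquad X=\big\{y\in\Omega:\ 1_U\text{ is not constant on }\{y\pm h_1,\,y\pm h_2\}\big\}.$$

**Lemma 4.1.** *If $t|a_{ij}|\le1$ for all $i,j$, then*
$$t\,|\det(a_{ij})|\ll\operatorname{ov}_\pi(X)+A\delta\rho_\pi^{1/2}.$$

The proof combines the vanishing of the integral of a Jacobian with a discrete form of the Lipschitz truncation of Acerbi and Fusco [AF].

*Proof.* **Step 1.** Put $\kappa=\pi_*1_X$, so that $\operatorname{ov}_\pi(X)=\int\kappa1_{\kappa\geq2}$. Let
$$v_i=\pi_*(\phi_i1_U),\qquad \omega_{ij}=\pi_*(\phi_i\nabla_j1_U).$$
Then $|\omega_{ij}|\le\kappa$. Where $\kappa\le1$, the matrix $(\omega_{ij})$ has rank at most one.

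The function $g_{ij}=\nabla_j(\phi_i1_U)-\phi_i\nabla_j1_U$ has integral $-a_{ij}$. It is a sum of two translates of $1_U$, each multiplied by a function whose size and Lipschitz constant are $O(A\delta)$. By property 3, $\|\Delta_zg_{ij}\|_1\ll A\delta|z|^{1/2}$ for all $z$.

Average over $z$ in the Voronoi cell of $\Gamma_\pi$. This shows that $\pi_*g_{ij}$ differs from its mean $-ta_{ij}$ by $O(A\delta\rho_\pi^{1/2})$ in $L^1(\mathbb T)$. Thus
$$\nabla_jv_i+ta_{ij}=\omega_{ij}+\beta_{ij},\qquad \int_{\mathbb T}\beta\ll A\delta\rho_\pi^{1/2},\quad\text{where }\beta=\sum_{i,j}|\beta_{ij}|.$$

**Step 2.** Let $\mathbb Z^2$ act on $\mathbb T$ by $x_q=x+2q_1h_1+2q_2h_2$. Put
$$u_i(x,q)=v_i(x_q)+t(a_{i1}q_1+a_{i2}q_2),\qquad F(x)=\sum_j(\kappa+\beta)(x+h_j).$$
Increasing one coordinate of $q$ by one changes $u_i(x,q)$ by at most $F(x_q)$.

Let $E=\{MF\le3\}$, where $M$ is the maximal operator of (A2). By (A2),
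$$|\mathbb T\setminus E|\ll\int(F-2)_+\ll\operatorname{ov}_\pi(X)+\int\beta .$$
Also by (A2), there is an absolute constant $C_0\geq2$ with $|u_i(x,q)-v_i(x)|\le C_0|q|$ whenever $x,x_q\in E$. Define
$$\tilde v_i(x)=\min\Big\{\sup v_i,\ \inf_{q:\,x_q\in E}\big(u_i(x,q)+C_0|q|\big)\Big\}.$$
This function agrees with $v_i$ on $E$, and it is bounded because $t|a_{ij}|\le1$. Shifting $q$ by a basis vector shows that the functions $\tilde\omega_{ij}:=\nabla_j\tilde v_i+ta_{ij}$ are bounded by $C_0$.

**Step 3.** The operators $\nabla_1,\nabla_2$ commute and are skew-adjoint on $L^2(\mathbb T)$. Therefore
$$\int_{\mathbb T}\det(\tilde\omega_{ij})=t\det(a_{ij}).$$
If $\kappa(x)\le1$ and all four points $x\pm h_j$ lie in $E$, then $\tilde\omega_{ij}(x)=\omega_{ij}(x)+\beta_{ij}(x)$, and the determinant is $O(\beta(x))$. The remaining points have measure $O(\operatorname{ov}_\pi(X)+\int\beta)$, and there the determinant is $O(1)$. ∎

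We now average over $\pi$. Put $\theta=1/(20r^2)$, and let $\mathcal W_\delta$ be the set of regular $\pi$ with
$$\delta^{-1+2\theta}\le t\le\delta^{-1+\theta}.$$
The interval $[x,x^{2r}]$ is covered by $O(1)$ such ranges with $\delta\in[x^{-4r},x^{-1}]$. By (3.4) there is $c_0>0$ such that, for every large $x$, one of these $\delta$ satisfies
$$\mathcal M(\mathcal W_\delta)\geq c_0\log(1/\delta).$$
We call a number $\delta$ with this property **admissible**.

**Proposition 4.2.** *Let $\delta$ be small and admissible, and suppose $A\le\delta^{-3\theta}$. Let $\mathcal W\subset\mathcal W_\delta$ carry at least half the measure of $\mathcal W_\delta$. Then*
$$|\det(a_{ij})|\ll\frac1{\log(1/\delta)}\int_{\mathcal W}\operatorname{ov}_\pi(X)\,\frac{d\mathcal M}t+\delta^{2+\theta}.\tag{4.1}$$
*Moreover, for regular $\pi$,*
$$\operatorname{ov}_\pi(X)\ll\sum_{h\in\{2h_1,\,2h_2,\,h_1\pm h_2\}}\varepsilon_\pi(h).\tag{4.2}$$

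*Proof.* On $\mathcal W_\delta$ we have $t|a_{ij}|\ll\delta^\theta\log(1/\delta)$, so Lemma 4.1 applies. Also
$$A\delta\rho_\pi^{1/2}/t\ll\delta^{1-3\theta+(1-2\theta)(1+10\theta)}\le\delta^{2+\theta}.$$
Dividing by $t$ and averaging over $\mathcal W$ gives (4.1).

Given two non-constant two-colourings of a set, some pair of points is separated by both. Let $y\neq y'$ be points of $X$ with the same image. There are then $v,v'\in\{\pm h_1,\pm h_2\}$ such that $y+v$ and $y'+v$ both lie in $X_{v'-v}$. Now (4.2) follows from Lemma 3.2. ∎

## 5. Non-existence of limit shapes of dimension at least two

### 5.1. Finite perimeter

**Lemma 5.1.** *The set $U$ has finite perimeter. In particular $|X_h|\ll|h|$.*

*Proof.* Let $\gamma_\rho$ be the Gaussian kernel of width $\rho\le1/2$. Put $F_\rho=\gamma_\rho*1_U$ and $\|e\|_\rho=\|\partial_eF_\rho\|_1$. These are norms on $\mathbb R^r$ which increase as $\rho$ decreases. By property 3,
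$$|e|\ll\|e\|_\rho\ll|e|\log(1/\rho),\qquad |X_h|\le\|h\|_\rho+O(\rho\log(1/\rho)).$$

Put $K=8r/\theta$. For $\rho=2^{-K^j}$, the unit ball of $\|\cdot\|_\rho$ has volume $\gg K^{-rj}$. So for infinitely many $j$, the volume drops by a factor of at most $K^{2r}$ from $j$ to $j+1$. Nested symmetric convex bodies of comparable volume define comparable norms. Hence $\|\cdot\|_{\rho^K}\ll\|\cdot\|_\rho$ along a sequence $\rho\to0$.

For such a $\rho$ choose an admissible $\delta\in[\rho^{4r/\theta},\rho^{1/\theta}]$. Then $\rho^K\le\delta^2$ and $\rho^{-1}\le\delta^{-\theta}$. Let $e_1$ maximize $\|\cdot\|_\rho$ on the Euclidean unit sphere, and let $e_2\perp e_1$ be a unit vector. Put $b_j=\|e_j\|_\rho$, and take
$$h_j=c\,\delta\,b_j^{-1/2}e_j,\qquad \phi_i=\gamma_\rho*\operatorname{sgn}(\partial_{e_i}F_\rho),\qquad\Omega=G .$$
Here $c$ is a constant small enough that $|h_j|\le\delta$. We have $A\ll\rho^{-2}\le\delta^{-2\theta}$.

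The linear form $\chi_i(e)=\int\operatorname{sgn}(\partial_{e_i}F_\rho)\,\partial_eF_\rho$ satisfies $\chi_i(e_i)=b_i$ and $|\chi_i(e)|\le b_1|e|$. It follows that $\chi_1(e_2)=0$. Since $a_{ij}=2\chi_i(h_j)+O(\delta^2\rho^{-2})$, we get
$$|\det(a_{ij})|\gg\delta^2\sqrt{b_1b_2}.$$

On the other hand,
$$|X_{h_j}|\le\|h_j\|_{\rho^K}+O(\delta^2\log(1/\delta))\ll\delta b_j^{1/2}.$$
So (3.5) gives $\mathcal E(h_j)\ll\delta^2\log(1/\delta)$. By subadditivity the same bound holds for $2h_j$ and $h_1\pm h_2$. Proposition 4.2 and (3.5) now give $b_1b_2\ll1$. As $b_2\gg1$, the numbers $b_1$ stay bounded along our sequence $\rho\to0$, and (A3) applies. ∎

We write the gradient of $1_U$ as $\mu=\mathbf n\,\mathcal H^{r-1}|_\Sigma$, as in (A3). For a unit vector $\nu$ put $\Sigma_\nu=\{y\in\Sigma:\mathbf n(y)=\pm\nu\}$. For a signed measure $\lambda$ put
$$T_{s,e}\lambda=\int_0^s\lambda(\cdot+ue)\,du .$$
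Then $\|T_{s,e}\lambda\|_1\le s\|\lambda\|_1$ and $\Delta_{se}1_U=T_{s,e}(e\cdot\mu)$. By a hyperplane we mean an affine hyperplane in one sheet.

### 5.2. Flatness

Let $Z$ be what remains of $\Sigma$ after removing the countably many hyperplanes of positive $|\mu|$-measure.

**Lemma 5.2.** *There is a unit vector $\nu_0$ such that $\mathbf n=\pm\nu_0$ at $|\mu|$-almost every point of $Z$.*

*Proof.* Only countably many fibres of the maps $\ell_i$ have positive $|\mu|$-measure, and each lies in finitely many hyperplanes. After removing a null set from $Z$, we may assume that every fibre meeting $Z$ is $|\mu|$-null.

Suppose that the lemma fails. Then there are compact sets $Z_1,Z_2\subset Z$ and unit vectors $e_1,e_2$ with
$$d:=|\det(e_j\cdot\mu(Z_i))|>0 .$$
Fix $\eta>0$ and a positive integer $K$.

**Step 1.** *For $x$ in a neighbourhood of $Z_1\cup Z_2$ and all sufficiently small $h$,*
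$$|P(x+h)-P(x)|\ll\eta|h|\log(1/|h|).\tag{5.1}$$

By compactness there is $s_0>0$ such that $|\mu|\{y:|\ell_i(y)-\ell_i(x)|<s_0\}\le\eta$ for all $i$ and all $x$ near $Z_1\cup Z_2$. Fix a basis of $\mathbb R^r$ such that no $\ell_i$ is constant along a basis vector. For a basis vector $e$,
$$P(x+se)-P(x)=\sum_i\int\Big(\int_0^s\log|\ell_i(x+ue)-\ell_i(y)|\,du\Big)\,e\cdot d\mu(y).$$
For small $s$ the inner integral is always $O(|s|\log(1/|s|))$. It is $O_{s_0}(|s|)$ when $|\ell_i(y)-\ell_i(x)|\geq s_0$. This proves (5.1) in the basis directions, and hence in general.

**Step 2.** Let $\Omega\supset Z_1\cup Z_2$ be open and relatively compact in this neighbourhood. Choose smooth $\phi_i$ supported in $\Omega$, with $0\le\phi_i\le1$, which approximate $1_{Z_i}$ in $L^1(|\mu|)$. With $h_j=\delta e_j$, we then have $|\det(a_{ij})|\geq d\delta^2$ for small $\delta$.

Divide each segment joining two of the points $\pm h_1,\pm h_2$ into $K$ equal parts. Let $\mathcal V$ be the set of all division points, including the endpoints. Let $X'$ be the set of $y\in X$ with $w_\pi(y+v)=1$ for some $v\in\mathcal V$.

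For almost every $y\in X$, property 5 shows that $P\le\alpha$ at one of the points $y\pm h_j$ and $P\geq\alpha$ at another. By (5.1), $|P-\alpha|\ll\eta\delta\log(1/\delta)$ on $y+\mathcal V$. Since $|X|\ll\delta$, property 5 gives
$$\int|X'|\,\frac{d\mathcal M}t\ll K\eta\,\delta^2\log(1/\delta).$$

Suppose that $y\ne y'$ in $X\setminus X'$ have the same image. Then $1_U(y+v)=1_U(y'+v)$ for all $v\in\mathcal V$, and this common value changes between two consecutive division points. Therefore
$$\operatorname{ov}_\pi(X)\le2|X'|+\operatorname{ov}_\pi(X\setminus X')\ll|X'|+K\sum_{h\in\{2h_1,\,2h_2,\,h_1\pm h_2\}}\operatorname{ov}_\pi(X_{h/K}).$$
By Lemma 3.2, (3.5) and Lemma 5.1, the last term has integral $O(K^{-1}\delta^2\log(K/\delta))$ against $d\mathcal M/t$.

Letting $\delta\to0$ through admissible values in (4.1), we obtain $d\ll K\eta+1/K$. Choosing $K$ large and then $\eta$ small gives a contradiction. ∎

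Thus, up to a null set, $\Sigma$ is the disjoint union of $\Sigma_{\nu_0}$ and at most countably many sets $\Sigma_{\nu_1},\Sigma_{\nu_2},\dots$. For $i\geq1$, the set $\Sigma_{\nu_i}$ lies in countably many hyperplanes orthogonal to $\nu_i$.

### 5.3. Opposite faces

**Lemma 5.3.** *For every $i\geq1$ we have $\mu(\Sigma_{\nu_i})=0$.*

*Proof.* Write $\nu=\nu_i$ and $\nu\cdot\mu=\mu'+\mu''$, where $\mu'$ is the restriction to $\Sigma_\nu$. Suppose that $a=\mu'(G)\neq0$. Since $\mu(G)=0$, we have $\mu''(G)=-a$. We will show that this forces $\{t\}$ to be close to $1/2$.

The measure $\mu'$ has integer-valued density on countably many hyperplanes orthogonal to $\nu$. Hence $T_{s,\nu}\mu'$ is an integer-valued function.

Given $\eta>0$, let $\psi$ be the uniform probability measure on a ball around $0$ in $\nu^\perp$, so small that $\|\psi*\mu'-\mu'\|_1\le\eta$. By (A4), $\psi*\mu''$ is absolutely continuous. Choose $\varphi\in C_c^\infty(G)$ with $\int\varphi=-a$ and $\|\psi*\mu''-\varphi\|_1\le\eta$. Then
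$$\|\Delta_{s\nu}(\psi*1_U)-T_{s,\nu}\mu'-s\varphi\|_1\le2\eta s+O_\varphi(s^2).$$

By property 1, the set $\{t\le x,\ |\{t\}-\frac12|\le\frac1{4r}\}$ has measure at most $\frac N{2r}\log x+C$. So there are regular $\pi$ with $t$ arbitrarily large and $|\{t\}-\frac12|>\frac1{4r}$. Take such a $\pi$, with $t$ large in terms of $\eta$ and $\varphi$, and put
$$g=\psi*1_R=\pi_*(\psi*1_U)-\lfloor t\rfloor .$$
Write $\mathbb E$ for the mean over $\mathbb T$. We have $0\le g\le1$ and $\mathbb Eg=\{t\}$. Pushing the last estimate forward and using (3.6), we get
$$\mathbb E\operatorname{dist}(\Delta_{s\nu}g+sta,\ \mathbb Z)\le3\eta/|a|\qquad\text{for }0<s\le1/(|a|t).$$

Take $s=1/(2j|a|t)$, where $j$ is a positive integer. By translation invariance,
$$\mathbb E\,e^{2\pi ijg}=-\mathbb E\,e^{2\pi ijg}+O(j\eta/|a|).$$
By Weyl's criterion, the distribution of $g$ modulo $1$ tends to the uniform distribution as $\eta\to0$. Since $0\le g\le1$, this gives $\{t\}=\mathbb Eg\to1/2$, a contradiction. ∎

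### 5.4. The dimension is one

**Proposition 5.4.** *Every limit shape has dimension $r=1$.*

*Proof.* We continue to assume $r\geq2$. Fix $0<\eta<1$ and a unit vector $\tau\perp\nu_0$. Take $h_1=\eta\delta\nu_0$, $h_2=\delta\tau$ and $\Omega=G$. Let $\phi_1,\phi_2$ be fixed functions equal to $c\,\nu_0\cdot y$ and $c\,\tau\cdot y$ within distance $1$ of $U$. Then $\det(a_{ij})=4c^2\eta\delta^2$.

We claim that after removing a set of measure $o(1)$ from $\mathcal W_\delta$, the remaining set $\mathcal W$ satisfies
$$\int_{\mathcal W}\varepsilon_\pi(\delta e)\,\frac{d\mathcal M}t\ll(\eta^2+o(1))\,\delta^2\log(1/\delta)\qquad\text{for }e\in\{2\eta\nu_0,\ 2\tau,\ \eta\nu_0\pm\tau\}.\tag{5.2}$$
Here $o(1)$ refers to $\delta\to0$ with $\eta$ fixed. Given the claim, Proposition 4.2 yields $\eta\ll\eta^2$, which is false for small $\eta$.

**Step 1: approximation.** Fix $e$, and let $\mu_i$ be the restriction of $e\cdot\mu$ to $\Sigma_{\nu_i}$. Then $\|\mu_0\|_1\ll\eta$, and $\mu_i(G)=0$ for $i\geq1$ by Lemma 5.3. We choose measures $\lambda_0,\dots,\lambda_M$, supported within distance $1$ of $U$, with
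$$\sum_{i\le M}\|\mu_i-\lambda_i\|_1+\sum_{i>M}\|\mu_i\|_1\le\eta^2$$
and with the following properties.

- If $e\cdot\nu_i=0$, then $\lambda_i=\mu_i=0$.
- For $i\geq1$, the measure $\lambda_i$ has total mass $0$. It has a continuous compactly supported density on finitely many hyperplanes orthogonal to $\nu_i$.
- The measure $\lambda_0$ is a finite sum of measures with continuous compactly supported densities on $C^1$ graphs over balls in $\nu_0^\perp$. The slopes are so small that the graphs are transversal to $e$ and never orthogonal to any of $\nu_1,\dots,\nu_M$. This is possible by (A3).

Put
$$f=\Delta_{\delta e}1_U,\qquad f_i=T_{\delta,e}\lambda_i,\qquad f'=f-\sum_if_i .$$
By transversality these are functions bounded by $O_\eta(1)$. Moreover $\|f_0\|_1\ll\eta\delta$ and $\|f'\|_1\le\eta^2\delta$. We expand
$$-\varepsilon_\pi(\delta e)=\sum_{i\ne i'}B_\pi(f_i,f_{i'})+\sum_{i\geq1}B_\pi(f_i,f_i)+\big[B_\pi(f_0,f_0)+2B_\pi(f,f')-B_\pi(f',f')\big].$$

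**Step 2: the terms with $i\neq i'$.** For sheets $j,j'$, push the corresponding part of $\lambda_i\times\lambda_{i'}$ forward under $(y,y')\mapsto y'-y$. By (A5) the result has a continuous compactly supported density $\Phi_{jj'}$. We have
$$\int_{\mathbb T}\pi_*f_i\,\pi_*f_{i'}=\int_0^\delta\!\!\int_0^\delta\sum_{j,j'}\sum_{v\in\Gamma_\pi}\Phi_{jj'}\big(v+z_j-z_{j'}+(u'-u)e\big)\,du\,du'.$$
Since $\sum_{j,j'}\int\Phi_{jj'}=\lambda_i(G)\lambda_{i'}(G)=0$, (3.6) shows that this is $o(t\delta^2)$ on $\mathcal W_\delta$. In the same way $\int f_if_{i'}=O_\eta(\delta^2)=o(t\delta^2)$. So these terms contribute $o(\delta^2\log(1/\delta))$ to (5.2).

**Step 3: the terms with $i=i'\geq1$.** The function $f_i$ is supported in finitely many bounded parallel slabs of thickness $O(\delta)$. Enlarge them by $\delta$ in the normal direction and by $1$ in the tangential directions, and let $g$ be the indicator function of the union.

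If $B_\pi(f_i,f_i)\ne0$, then two distinct points of the original slabs have the same image. Translating this pair shows that $B_\pi(g,g)\gg\delta$. By property 2 with $x=1/\delta$, the set of such $\pi\in\mathcal W_\delta$ has measure
$$\ll_\eta\delta^{-1+\theta}\cdot\delta^{-1}\cdot\delta^2\log(1/\delta)=o(1).$$
We remove these projections.

**Step 4: the bracket.** Put $g=|f_0|+\eta^{-1}|f'|+\eta|f|$. The bracket is at most $B_\pi(g,g)$ in absolute value. We have $\|g\|_1\ll\eta\delta$ and $\|g\|_2^2\ll_\eta\delta$. By property 2 with $x=\delta^{-2}$, the contribution of the bracket is
$$O(\eta^2\delta^2\log(1/\delta))+O_\eta(\delta^3).$$
This proves (5.2) and the proposition. ∎

## 6. Classification of $n$-optimal sets

### 6.1. Limit shapes of dimension one

Now $r=1$. Thus $\Gamma=\mathbb Zu$, where $u\in\mathcal O_k$ corresponds to $1/m\in\mathbb R$.

Since $1_{U_m}\to1_U$ in $L^1$, there is $t_0\geq1$ such that, for large $m$ and every prime $p\le m/t_0$, two elements of $S$ differ by $pu$. If such a prime $p>\sqrt m$ did not split completely, it would lie in some $\mathfrak q$ of norm at least $p^2>m$. This is impossible, because $S$ injects into $\mathcal O_k/\mathfrak q$.

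So all primes in $(\sqrt m,\,m/t_0]$ split completely. It follows that the distribution of $t$ under $\mathcal M$ is exactly $N\,dt/t$ on $[t_0,\infty)$.

We have $\int_0^1(d-s/j)_+\,ds=jd^2/2$ when $jd\le1$. Summing over the intervals $j\le t<j+1$ gives, as $d\to0$,
$$\int_{t\le1/(2d)}\Big(d-\frac{\{t\}}t\Big)_+\frac{d\mathcal M}t\ \geq\ \Big(\frac N2-o(1)\Big)d^2\log(1/d).\tag{6.1}$$
The same holds with $1-\{t\}$ in place of $\{t\}$, and the two integrands are never both positive.

**Lemma 6.1.** *Up to a null set, $U$ is an interval in a single sheet.*

*Proof.* Let $h\to0^+$ and put $d=|X_h|/2>0$. By Lemma 3.2, (3.5) and (6.1),
$$\mathcal E(h)\geq(2N-o(1))\,d^2\log(1/d).\tag{6.2}$$
Property 3 gives $\log(1/d)\gg\log(1/h)$. Comparing (6.2) with (3.5) then gives $d\ll h$. So $U$ has finite perimeter. It is therefore a union of some number $b$ of intervals with disjoint closures, and $d=bh$ for small $h$.

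The function $\Delta_h1_U$ equals $1$ on an interval of length $h$ at each left endpoint, and $-1$ on such an interval at each right endpoint. For endpoints $x,y$, the integral of $-\log|\ell_i(x')-\ell_i(y')|$ over the two corresponding intervals is
$$h^2\log(1/h)\cdot1_{\ell_i(x)=\ell_i(y)}+O(h^2).$$

There are $2b^2$ ordered pairs of endpoints of the same type, and the other pairs enter $\mathcal E(h)$ with a minus sign. So (6.2) forces $\ell_i(x)=\ell_i(y)$ for every $i$ and every pair of the same type. Since $\ell$ is injective, $b=1$. ∎

This still allows $o(m)$ points of $S$ to lie in other sheets. We now exclude them.

**Lemma 6.2.** *We have $J=1$.*

*Proof.* Otherwise some sheet $j$ meets $U$ in a null set, and $P\geq\alpha$ on that sheet. The point $x=(0,j)$ corresponds to $x_j\in S$, so (3.2) gives $P(x)\le\alpha$. Thus $P(x)=\alpha$.

For $z\in\mathbb C$ and $s>0$,
$$\int_{\mathbb R}\Big(\log\Big|1-\frac{s^2}{(y-z)^2}\Big|\Big)_+dy\le\int_{\mathbb R}\log\Big(1+\frac{s^2}{y^2}\Big)\,dy\ll s .$$
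Hence $P(x+s)+P(x-s)-2P(x)\le Cs$. If $E$ is the interval of length $d$ centred at $x$, this gives $\int_E(P-\alpha)\ll d^2$.

For $t\le1/(2d)$, the projection $\pi$ is injective on $E$. Also $w_\pi=1_R\circ\pi$ almost everywhere on $E$. Therefore
$$\int_Ew_\pi\geq\Big(d-\frac{1-\{t\}}t\Big)_+ .$$
By property 5 and (6.1), $\int_E(P-\alpha)\gg d^2\log(1/d)$. This is a contradiction for small $d$. ∎

### 6.2. Proof of the main theorem

*Proof of Theorem 1.* By Lemma 2.1, it suffices to show that every $n$-optimal set is an arithmetic progression once $n$ is large in terms of $N$.

Suppose not. After translating, there is a sequence of pairs $(k,S)$ as in Section 3 in which no $S$ is a progression. By Proposition 5.4 and Lemma 6.2, along a subsequence we have $r=J=1$. That is,
$$S=\{a_0u,\dots,a_nu\}\qquad\text{with rational integers }a_0<\dots<a_n .$$

An $n$-optimal set minimizes every $B_{\mathfrak q}(1_S)$ among sets of its size. Hence it minimizes $\prod_{x\ne y}\|x-y\|$, as observed in [VP, BFS]. Comparing $S$ with $\{0,u,\dots,nu\}$ gives
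$$\prod_{i<j}(a_j-a_i)\le\prod_{i<j}(j-i).$$
Since $a_j-a_i\geq j-i$, the $a_i$ are consecutive integers. So $S$ is a progression, a contradiction. ∎

## 7. Appendix

### 7.1. Logarithmic energy and maximal functions

**(A1)** Let $\lambda$ be a compactly supported signed measure on $\mathbb C$ of total mass $0$, such that $|\lambda|$ has finite logarithmic energy. Then $\iint\log|z-w|\,d\lambda(z)\,d\lambda(w)\le0$. See [ST, Lemma I.1.8].

**(A2)** For $F\geq0$ on $\mathbb Z^2$, let $MF(q)$ be the supremum of the averages of $F$ over the squares centred at $q$. If increasing either coordinate of $q$ by one changes $u(q)$ by at most $F(q)$, then
$$|u(q)-u(q')|\le C|q-q'|\,\big(MF(q)+MF(q')\big).$$
Indeed, by the discrete Poincaré inequality, the averages of $u$ over concentric squares of radii $2^j$ and $2^{j+1}$ differ by $O(2^jMF)$, with $MF$ evaluated at the centre. Sum these differences at $q$ and at $q'$ up to $2^j\asymp|q-q'|$. Then compare the last two squares with a square centred at $q$ that contains both.

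For a measure-preserving action of $\mathbb Z^2$, define $M$ along orbits. Wiener's maximal inequality [Wi] states that $|\{MF>1\}|\le C\int F$. Both constants are absolute.

### 7.2. Sets of finite perimeter

**(A3)** If $\|\nabla(\gamma_\rho*1_U)\|_1$ is bounded along a sequence $\rho\to0$, then the gradient of $1_U$ is a finite measure $\mu$; that is, $U$ has finite perimeter. By De Giorgi's structure theorem [AFP, Theorem 3.59], $\mu=\mathbf n\,\mathcal H^{r-1}|_\Sigma$ with $|\mathbf n|=1$, where $\Sigma$ is covered, up to a null set, by countably many $C^1$ hypersurfaces. For every $C^1$ hypersurface $\Sigma'$, the vector $\mathbf n$ is normal to $\Sigma'$ almost everywhere on $\Sigma\cap\Sigma'$.

**(A4)** Let $\lambda$ be a finite measure that is absolutely continuous with respect to $\mathcal H^{r-1}$ on $\Sigma\setminus\Sigma_\nu$. Let $\psi$ be an absolutely continuous probability measure on $\nu^\perp$. Then $\psi*\lambda$ is absolutely continuous.

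Indeed, the map $y\mapsto\nu\cdot y$ has non-zero tangential gradient on $\Sigma\setminus\Sigma_\nu$. By the coarea formula [AFP, Theorem 2.93], the image of $|\lambda|$ under this map is absolutely continuous on $\mathbb R$. The claim follows from Fubini's theorem.

**(A5)** Let $\lambda,\lambda'$ have continuous compactly supported densities on two $C^1$ hypersurfaces of $\mathbb R^r$. Suppose that no tangent hyperplane of the first is parallel to a tangent hyperplane of the second. Then the image of $\lambda\times\lambda'$ under $(y,y')\mapsto y'-y$ has a continuous compactly supported density.

Indeed, this map is a $C^1$ submersion. A partition of unity reduces the claim to the case of a coordinate projection.
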